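\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\htimes}{\,\hat{\times}\,}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\Proof}{\noindent{\it Proof:} }
\newcommand{\Remark}{\medskip\noindent{\it Remark.} }
\newcommand{\eop}{\hfill$\blacksquare$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title{\bf A classification of the noncommutative hierarchies \\ with KP dispersion law and their extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dimakis and M\"uller-Hoissen extended the noncommutative KP hierarchy by flows in the parameters of a deformed product, and derived the extended hierarchy from identities in a quasi-shuffle algebra. We determine all noncommutative equations with the linear part of the KP equation that admit such an extension. The nonlinearity may be any formal series in the field and its derivatives, and no Lax pair, scaling symmetry or special form of the solitons is assumed. One higher equation, or one Moyal deformation equation, already implies the whole extension. Up to formal substitutions and reversal of products, the equation is then linearizable, or of KP, modified KP or Schwarzian KP type, or a gauge transform of the last. For these three types we prove a product rule that turns quasi-shuffle identities into differential equations and contains the known KP rule as its simplest case.
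\end{abstract}

\tableofcontents

\section{Introduction}
Let $\K$ be an algebraically closed field of characteristic zero. We consider a field $\phi$ that depends on variables $t_1=x$, $t_2=y$, $t_3,\ldots$ and takes values in an associative $\K$-algebra with product $\ast$, for which the partial derivatives $\pa_n=\pa_{t_n}$ are derivations. The potential noncommutative KP (ncKP) equation is
\begin{equation}
 4\phi_{xt_3}-\phi_{xxxx}-3\phi_{yy}=6(\phi_x\ast\phi_x)_x+6[\phi_y,\phi_x] \, . \label{ncKP}
\end{equation}
The trace method \cite{OW} solves it by a series
\begin{equation}
 \phi=\sum_{N\geq1}\epsilon^N\sum_{i_1,\ldots,i_N} c_N(z_{i_1},\ldots,z_{i_N})\,\phi_{i_1}\ast\cdots\ast\phi_{i_N} \, . \label{ansatz}
\end{equation}
Here $z_i=(p_i,q_i)$ is a pair of parameters, $\phi_i$ is a plane wave with $\pa_n\phi_i=(p_i^n-q_i^n)\phi_i$, and $c_N=\prod_{i<N}(q_i-p_{i+1})^{-1}$.

Dimakis and M\"uller-Hoissen \cite{DMH05} traced the success of this ansatz to identities in a quasi-shuffle algebra $\A(P)$. They constructed a map $\Phi$ that sends such identities to differential equations, and obtained the XncKP hierarchy, which has one flow for each word $m_1\ldots m_r$ of positive integers. Its simplest new member is an equation in a Moyal deformation parameter,
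\begin{equation}
 \phi_{\theta_{1,2}}=\tfrac16(\phi_{t_3}-\phi_{xxx})-\phi_x\ast\phi_x \, . \label{xncKP}
\end{equation}
They also suggested, in a footnote, that other coefficients $c_N$ might lead to other soliton equations. Which equations can be reached in this way, and which of them have an extension like XncKP?

We answer both questions for all equations
\begin{equation}
 \Lambda\phi=F(\phi) \, , \qquad \Lambda:=\tfrac1{12}(\pa_1^4+3\pa_2^2-4\pa_1\pa_3) \, , \label{eq}
\end{equation}
where $F$ is a noncommutative formal series in $\phi$ and its derivatives, with constant coefficients, starting at second order. Such an equation has a unique solution (\ref{ansatz}) with $c_1=1$ and rational functions $c_N$. Theorem~\ref{thm:main} shows that the following are equivalent: this series solves one higher equation, it solves one Moyal deformation equation, and it solves a complete extended hierarchy. Moreover, this happens exactly when a substitution $\phi\mapsto\phi+H(\phi)$, and possibly a reversal of all products, brings the series into one of three forms.
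\begin{itemize}
\item[(L)] $c_N=\prod_{i<N}h(q_i)$, with a polynomial $h$. This case is linearized by a transformation of Cole--Hopf type.
\item[(C)] $c_N=\prod_{i<N}d(q_i)e(p_{i+1})/(q_i-p_{i+1})$, with nonzero polynomials $d,e$ of degree at most one. Only the product $g=de$ matters. The degrees $0,1,2$ of $g$ give equations of KP, modified KP and Schwarzian KP type, respectively.
\item[(G)] A conjugate of (C) by a wave function, which is inequivalent to (C) when $\deg g=2$.
\end{itemize}
Theorem~\ref{thm:product} extends the map $\Phi$ to the whole family (C). The scheme of \cite{DMH05} is the case $g=1$.

The flows in Moyal parameters were introduced in \cite{DMH04a}, and constructed for further Lax hierarchies, including modified KP, in \cite{DMH04b} (see also \cite{DMH07}). The relation of the ncKP hierarchy with quasi-symmetric functions and descent algebras is developed in \cite{DMH09,BM}. These works start from a given hierarchy. The hierarchies behind (C) are also known: they arise together from direct linearization \cite{NCWQ} and from the Cauchy--Baker--Akhiezer function \cite{BK}, and we claim no novelty for them.

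On the side of classification, homogeneous evolution equations in $1+1$ dimensions were treated by the symbolic method in \cite{SW}, and over associative algebras in \cite{OWa}. In $2+1$ dimensions that method has been used to study the hierarchies of given Lax operators \cite{Wang}, and classes of scalar equations of third and fifth order have been classified through their dispersionless limits \cite{FMN,NF}. We know of no earlier classification of noncommutative equations in $2+1$ dimensions with unrestricted nonlinearity.

Two ideas used below come from elsewhere. The principle that an additional conserved quantity forces resonant amplitudes to vanish is due to Zakharov and Schulman \cite{ZS}. The characterization of quasi-symmetric functions by cancellation of neighbouring variables is due to Aval, F\'eray, Novelli and Thibon \cite{AFNT}, and the spaces of section~\ref{sec:normal} are an analogue with poles.

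Section~\ref{sec:basic} sets up the formalism. Section~\ref{sec:normal} constructs the extended hierarchies of the normal forms. Section~\ref{sec:third} derives necessary conditions from the third order of (\ref{ansatz}), and section~\ref{sec:class} proves the classification. Section~\ref{sec:AP} returns to $\A(P)$ and gives explicit equations. Appendix~A contains some properties of the symbol of $\Lambda$.

\section{The basic setting}
\label{sec:basic}

\subsection{Sequences and differential series}
Let $S=\K[\pa_1,\pa_2,\ldots]$ and $\D=\prod_{k\geq1}S^{\otimes k}$, where $f^1\otimes\cdots\otimes f^k$ stands for $(f^1\phi)\ast\cdots\ast(f^k\phi)$. The subspace of series whose terms all have degree at least $N$ in $\phi$ is denoted by $\D_{\geq N}$. Thus $F\in\D_{\geq2}$ in (\ref{eq}). A \emph{substitution} is a map $\phi\mapsto\phi+H(\phi)$ with $H\in\D_{\geq2}$. It can be inverted order by order. Note that $F$ and $H$ may contain derivatives with respect to any $t_n$.

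As in \cite{DMH05}, we compare the coefficients of $\phi_1\ast\cdots\ast\phi_N$ for independent plane waves. We therefore work with \emph{sequences} $a=(a_N)_{N\geq0}$, where $a_N\in\K(z_1,\ldots,z_N)$. The product of fields becomes
\[
 (a\ast b)_N=\sum_{k=0}^N a_k(z_1,\ldots,z_k)\,b_{N-k}(z_{k+1},\ldots,z_N) \, ,
\]
with unit $1=(1,0,0,\ldots)$. Juxtaposition denotes the termwise product. The derivative $\pa_n$ acts as termwise multiplication by
\[
 T_n=\sum_{i=1}^N(p_i^n-q_i^n) \, .
\]
In this way each $f\in S$ becomes a sequence of polynomials $f_N$, symmetric in $z_1,\ldots,z_N$.

A \emph{soliton series} is a sequence $c$ with $c_0=0$ and $c_1=1$. For $G\in\D$, we write $G[c]$ for the result of inserting $c$ for $\phi$. The \emph{reverse} of a sequence $a$ has the terms $a_N(z_N,\ldots,z_1)$. Reversal corresponds to inverting the order of all $\ast$-products.

We write $\bar s=(s,s)$, and $\doteq$ for equality up to a term independent of $s$. Let $W_N$ be the space of polynomials in $z_1,\ldots,z_N$ whose restriction to $z_i=\bar s$ is independent of $s$, for each $i$. The \emph{symbol} of $f^1\otimes\cdots\otimes f^N$ is $f^1_1(z_1)\cdots f^N_1(z_N)$. If $G$ is homogeneous of degree $N$, then $G[c]$ vanishes in orders below $N$, and $G[c]_N$ is the symbol of $G$.

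\begin{lemma}\label{lem:symbols}
The symbols of the elements of $S^{\otimes N}$ form the space $W_N$.
\end{lemma}
\Proof Since $W_N=W_1^{\otimes N}$, it suffices to take $N=1$. We have $W_1=\K\oplus(p-q)\K[p,q]$, and this space contains all symbols. For $1\leq k\leq m$,
\[
 T_1^{k-1}T_{m-k+1}=(m-k+1)(p-q)^kq^{m-k}+O\big((p-q)^{k+1}\big) \, ,
\]
so these polynomials span the part of degree $m$ of $W_1$.
\eop

\subsection{The additional flows}
Let $\tau_1,\tau_2,\ldots$ be noncommuting indeterminates and $E(\zeta)=1+\sum_m\zeta^m\tau_m$. Sequences of polynomials $T_{m_1\ldots m_r}$ are defined by
\begin{equation}
 E(p_1)E(q_1)^{-1}\cdots E(p_N)E(q_N)^{-1}=1+\sum T_{m_1\ldots m_r}\,\tau_{m_1}\cdots\tau_{m_r} \, . \label{gen}
\end{equation}
For $r=1$ these are the $T_n$ above. Together with the constants they generate an algebra $\Q\supset S$ under the termwise product. By (\ref{gen}), every $\alpha\in\Q$ has the \emph{cancellation properties}
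\begin{equation}
\begin{aligned}
 \alpha_N(\ldots,z_{i-1},\bar s,z_{i+1},\ldots)&=\alpha_{N-1}(\ldots,z_{i-1},z_{i+1},\ldots) \, , \\
 \alpha_N(\ldots,(p,q),(q,r),\ldots)&=\alpha_{N-1}(\ldots,(p,r),\ldots) \, .
\end{aligned} \label{cancel}
\end{equation}

These polynomials represent the XncKP flows. The deformed product in section~8 of \cite{DMH05} is such that $1+\sum\tau_{m_1}\cdots\tau_{m_r}\pa_{t_{m_1\ldots m_r}}$ is multiplicative. This operator multiplies $\exp\xi(p)$, where $\xi(p)=\sum_n t_np^n$, by $E(p)$. If $\phi_i$ is a constant multiple of $\exp\xi(p_i)\ast(\exp\xi(q_i))^{-1}$, with the $\ast$-inverse, then $\pa_{t_{m_1\ldots m_r}}$ acts on $\phi_1\ast\cdots\ast\phi_N$ as $T_{m_1\ldots m_r}$. The opposite order of the two exponentials leads to the algebra $\Q^{\rm rev}$ of reversed sequences.

For the Moyal product, a deformation equation has the form $\phi_{\theta_{mn}}=f\phi+G(\phi)$, with $m\neq n$, $f\in S$ and $G\in\D_{\geq2}$. On products of plane waves that solve its linear part, $\pa_{\theta_{mn}}$ acts as
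\begin{equation}
 \Theta^f_N=\tfrac12\sum_{i<j}\big(T_m(z_i)T_n(z_j)-T_n(z_i)T_m(z_j)\big)+\sum_i f_1(z_i) \, . \label{Theta}
\end{equation}

\subsection{Compatible equations and resonances}
Besides $\Lambda$ we use $\Lambda'=\pa_1^3\pa_2+2\pa_2\pa_3-3\pa_1\pa_4$, the linear part of the $t_4$-equation of the KP hierarchy. The following facts are proved in appendix~A.

\begin{lemma}\label{lem:Lambda}
We have $\Lambda_1=\Lambda'_1=0$ and $\Lambda_2=\prod_{i,j=1}^2(p_i-q_j)$. For $N\geq3$, the polynomial $\Lambda_N$ is irreducible and does not divide $\Lambda'_N$.
\end{lemma}

Equation (\ref{eq}) reads $\Lambda_Nc_N=F[c]_N$, and the right hand side involves only the $c_k$ with $k<N$. Hence it has a unique soliton series $c$. We call a second equation \emph{compatible} with (\ref{eq}) if $c$ solves it. We call $c$ \emph{nonresonant} if $\Lambda_N$ does not divide the reduced denominator of $c_N$ for any $N\geq3$.

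\Remark Compatibility in the sense of cross-differentiation implies compatibility in this sense. Suppose that $\Lambda'F-\Lambda G$ is a (possibly infinite) sum of products of at least two factors, one of which is a derivative of $\Lambda\phi-F$ or of $\Lambda'\phi-G$. Then $r=\Lambda'c-G[c]$ satisfies $r_0=r_1=0$ and $\Lambda r=(\Lambda'F-\Lambda G)[c]$. The $N$th term on the right vanishes if $r_k=0$ for all $k<N$. Thus $r=0$ by induction.
\eop

\begin{proposition}\label{prop:nonres}
Let $c$ be the soliton series of (\ref{eq}). If $\Lambda'c=G[c]$, or $\Theta^fc=fc+G[c]$, for some $G\in\D_{\geq2}$, then $c$ is nonresonant.
\end{proposition}
\Proof In both cases $\alpha c=G[c]$, with $\alpha=\Lambda'$ or $\alpha=\Theta^f-f$. Let $N\geq3$. The denominator of $G[c]_N$ is a product of polynomials, each of which omits at least one of $z_1,\ldots,z_N$. It is therefore prime to $\Lambda_N$, and it suffices to show that $\Lambda_N$ does not divide $\alpha_N$.

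For $\Lambda'$ this is lemma~\ref{lem:Lambda}. In the second case, exchanging $z_1$ and $z_2$ fixes $\Lambda_N$ and changes $\alpha_N$ by $\pm(T_m(z_1)T_n(z_2)-T_n(z_1)T_m(z_2))$. This is nonzero and independent of $z_N$, so it is not a multiple of $\Lambda_N$.
\eop

\section{The normal forms and their extended hierarchies}
\label{sec:normal}
Let $K$ be one of the kernels
\[
 \mbox{(L)}\quad K(q,p)=h(q) \, , \qquad\qquad \mbox{(C)}\quad K(q,p)=\frac{d(q)\,e(p)}{q-p} \, ,
\]
where $h$ is a polynomial, and $d(\zeta)=d_0+d_1\zeta$ and $e(\zeta)=e_0+e_1\zeta$ are nonzero. We set $g=0$ in case (L), and $g=de$, $\kappa=d_1e_1$ in case (C). Let $\gamma$ be the soliton series
\begin{equation}
 \gamma_N=\prod_{i=1}^{N-1}K(q_i,p_{i+1}) \, . \label{gamma}
\end{equation}

\subsection{Sequences with prescribed residues}
For $u,v\in\K$, let $\cS^{u,v}$ be the space of sequences $a$ with the following properties for all $N\geq1$.
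\begin{itemize}
\item[(a)] $a_N\prod_{i<N}(q_i-p_{i+1})$ is a polynomial.
\item[(b)] For $i<N$, the restriction of $(q_i-p_{i+1})a_N$ to $p_{i+1}=q_i$ equals
\[ g(q_i)\,a_{N-1}(\ldots,z_{i-1},(p_i,q_{i+1}),z_{i+2},\ldots) \, . \]
\item[(c)] For $i\leq N$,
\[ a_N(\ldots,z_{i-1},\bar s,z_{i+1},\ldots)\doteq(\omega_i^-+\omega_i^+)\,a_{N-1}(\ldots,z_{i-1},z_{i+1},\ldots) \, , \]
where $\omega_i^-=K(q_{i-1},s)$ for $i>1$ and $\omega_i^+=K(s,p_{i+1})$ for $i<N$, while $\omega_1^-=us$ and $\omega_N^+=-vs$.
\end{itemize}
These spaces are closed under infinite sums that are finite in each order.

\begin{lemma}\label{lem:closed}
$1\in\cS^{u,u}$, \ $\Q\,\cS^{u,v}\subset\cS^{u,v}$, \ and \ $\cS^{u,v}\ast\cS^{v,v'}\subset\cS^{u,v'}$.
\end{lemma}
\Proof The first statement is immediate, and the second follows from (\ref{cancel}). For the third, consider the terms $a_kb_{N-k}$ of $(a\ast b)_N$. Property (a) is clear. The term $k=i$ has no pole at $q_i=p_{i+1}$, and the other terms correspond bijectively to the splittings of the merged list. This gives (b).

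Now set $z_i=\bar s$. Each term with $k\notin\{i-1,i\}$ yields the required factor $\omega_i^-+\omega_i^+$. The terms $k=i$ and $k=i-1$ both reduce to a multiple of $a_{i-1}(z_1,\ldots,z_{i-1})\,b_{N-i}(z_{i+1},\ldots,z_N)$, with factors $\omega_i^--vs$ and $vs+\omega_i^+$, respectively. Their sum is again $\omega_i^-+\omega_i^+$.
\eop

In case (C) we define, for sequences with $a_0=0$,
\[
 (\sd a)_N=d(q_N)\,a_N \, , \qquad (\se a)_N=e(p_1)\,a_N \, ,
\]
and we introduce the wave functions and the conjugated series
\begin{equation}
 A=1-e_1\,\sd\gamma \, , \qquad B=1+d_1\,\se\gamma \, , \qquad \tilde\gamma=A^{-1}\ast\gamma\ast A \, . \label{AB}
\end{equation}

\begin{lemma}\label{lem:members}
In both cases $\gamma\in\cS^{0,0}$. In case (C), $\tilde\gamma$ is a soliton series in $\cS^{\kappa,\kappa}$, and $\tilde\gamma_2=K(q_1,p_2)+\kappa(q_1-q_2)$.
\end{lemma}
\Proof For $\gamma$, properties (a) and (b), and (c) for $i=1$ and $i=N$, can be read off from (\ref{gamma}). The remaining cases of (c) amount to
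\[
 K(q,s)K(s,p)-\big(K(q,s)+K(s,p)\big)K(q,p)\doteq0 \, .
\]
In case (L) the left hand side is $-h(q)^2$. In case (C) it is a rational function of $s$ that is bounded at infinity, and its residues at the simple poles $s=q$ and $s=p$ cancel. So it is independent of $s$.

Next we show $B\in\cS^{\kappa,0}$. The factor $e(p_1)$ only affects (c) for $i=1$. We have $B_1(\bar s)=d_1e(s)\doteq\kappa s$, and for $N\geq2$
\[
 B_N(\bar s,z_2,\ldots,z_N)=\frac{g(s)}{s-p_2}\,B_{N-1}(z_2,\ldots,z_N) \, , \qquad \frac{g(s)}{s-p}=K(s,p)+e_1d(s) \, ,
\]
as required. In the same way, $g(s)/(q-s)=K(q,s)-d_1e(s)$ gives $A\in\cS^{0,\kappa}$.

By lemma~\ref{lem:closed}, $A\ast B$ lies in $\cS^{0,0}$, and so does its inverse, which is a geometric series. Hence $A^{-1}=B\ast(A\ast B)^{-1}\in\cS^{\kappa,0}$ and $\tilde\gamma\in\cS^{\kappa,\kappa}$. Finally, $\tilde\gamma_2=\gamma_2+e_1d(q_1)-e_1d(q_2)$.
\eop

The \emph{normal forms} are the series $\gamma$, of type (L) or (C), and the series $\tilde\gamma$ with $\kappa\neq0$, which we call type (G).

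\subsection{Existence of the equations}

\begin{proposition}\label{prop:exist}
Let $c\in\cS^{u,u}$ be a soliton series and $N\geq1$.
\begin{enumerate}
\item If $a\in\cS^{u,u}$ vanishes in all orders below $N$, then $a_N\in W_N$, and $a=G[c]$ for some $G\in\D_{\geq N}$.
\item If $\alpha\in\Q$ and $f\in S$ satisfy $\alpha_1=f_1$, then $\alpha c=fc+G[c]$ for some $G\in\D_{\geq2}$.
\end{enumerate}
\end{proposition}
\Proof By lemma~\ref{lem:closed}, $G[c]\in\cS^{u,u}$ for all $G\in\D$. If $a_{N-1}=0$, then (a) and (b) show that $a_N$ is a polynomial, and (c) shows that $a_N\in W_N$. By lemma~\ref{lem:symbols} there is a homogeneous $G$ of degree $N$ such that $a-G[c]$ also vanishes in order $N$. Iteration proves the first statement. The second is the first, applied to $a=(\alpha-f)c$.
\eop

In particular, for each $f\in S$ with $f_1=0$ the series $c$ solves an equation $f\phi=G^f(\phi)$ with $G^f\in\D_{\geq2}$. We call these equations the \emph{hierarchy} of $c$. The choice $f=\Lambda$ gives an equation of the form (\ref{eq}).

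Every equation $R(\phi)=0$, $R\in\D$, that is solved by $c$ is a consequence of this hierarchy. Indeed, the lowest homogeneous part of $R$ has vanishing symbol. It is thus a sum of products containing a factor $f\phi$ with $f_1=0$. Subtracting the same products with $f\phi-G^f$ in place of $f\phi$ raises the lowest degree of $R$, and we can iterate.

\section{Necessary conditions from the third order}
\label{sec:third}
In this section $c$ is the soliton series of (\ref{eq}), and we only assume that $c_3$ has no pole along $\Lambda_3=0$. Let $\sum_jf^j\otimes\tilde f^j$ be the quadratic part of $F$. For two lists $I,J$ of pairs we put $\sigma(I;J)=\sum_jf^j(I)\tilde f^j(J)$. Then
\begin{align}
 \Lambda_2c_2&=\sigma(z_1;z_2) \, , \label{order2}\\
 \Lambda_3c_3&=\sigma(z_1,z_2;z_3)\,c_2(z_1,z_2)+\sigma(z_1;z_2,z_3)\,c_2(z_2,z_3)+\sigma_3 \, , \label{order3}
\end{align}
where $\sigma_3\in W_3$ is the symbol of the cubic part of $F$. By our assumption, the poles of $c_3$ are simple and lie on the hyperplanes $q_i=p_j$ with $|i-j|\leq1$.

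\subsection{Residues}
We define
\[
 \rho^+(p,q,r)=\big[(q_1-p_2)c_2\big]_{z_1=(p,q),\,z_2=(q,r)} \, , \quad
 \rho^-(p,q,r)=\big[(q_2-p_1)c_2\big]_{z_2=(p,q),\,z_1=(q,r)} \, .
\]
Reversal exchanges $\rho^+$ and $\rho^-$. We apply (\ref{cancel}) to $\Lambda$ and $\sigma$ in (\ref{order3}), recalling that elements of $S$ are symmetric in the pairs, and then use (\ref{order2}). This gives
\begin{align}
 \big[(q_1-p_2)c_3\big]_{z_1=(p,q),\,z_2=(q,r)}&=\rho^+(p,q,r)\,c_2((p,r),z_3) \, , \label{res12}\\
 \big[(q_2-p_3)c_3\big]_{z_2=(p,q),\,z_3=(q,r)}&=\rho^+(p,q,r)\,c_2(z_1,(p,r)) \, , \label{res23}\\
 \big[(q_2-p_1)c_3\big]_{z_2=(p,q),\,z_1=(q,r)}&=\rho^-(p,q,r)\,c_2((p,r),z_3) \, . \label{res21}
\end{align}

\begin{lemma}\label{lem:res}
One of $\rho^\pm$ vanishes. If $\rho^-=0$, then $(q_1-p_2)c_2$ and $(q_1-p_2)(q_2-p_3)c_3$ are polynomials, and $\rho^+(p,q,r)=g(q)$ for a polynomial $g$.
\end{lemma}
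\Proof The left hand side of (\ref{res21}) has no pole at $r=p_3$, because $c_3$ has none at $q_1=p_3$. Hence $\rho^-(p,q,r)\,\rho^+(p,r,q_3)=0$, which proves the first statement.

Let $\rho^-=0$, so that $\sigma(z_1;z_2)$ vanishes on $q_2=p_1$. Then $\sigma(\bar s;(p,q))$ vanishes for $s=q$, and $\sigma((p,q);\bar s)$ vanishes for $s=p$. Both are independent of $s$, so both are zero. By (\ref{order2}) and lemma~\ref{lem:Lambda}, the only possible pole of $c_2$ is $q_1=p_2$. The statement about $c_3$ follows from (\ref{order3}), and $\rho^+$ is a polynomial.

Now we evaluate $(q_1-p_2)(q_2-p_3)c_3$ at $((p,q),(q,r),(r,s))$, once by (\ref{res12}) and once by (\ref{res23}):
\[
 \rho^+(p,q,r)\,\rho^+(p,r,s)=\rho^+(q,r,s)\,\rho^+(p,q,s) \, .
\]
If $\rho^+\neq0$, comparing the degrees in $p$ and in $s$ shows that $\rho^+$ depends neither on its first nor on its third argument.
\eop

\subsection{Waves with vanishing wave vector}
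After a reversal, if necessary, we have $\rho^-=0$. We may then set $z_i=\bar s$ in (\ref{order3}). By (\ref{cancel}) and (\ref{order2}),
\begin{align}
 c_3(\bar s,z,z')&\doteq c_2(\bar s,z)\,c_2(z,z') \, , \label{soft1}\\
 c_3(z,\bar s,z')&\doteq\big(c_2(z,\bar s)+c_2(\bar s,z')\big)\,c_2(z,z') \, , \label{soft2}\\
 c_3(z,z',\bar s)&\doteq c_2(z,z')\,c_2(z',\bar s) \, . \label{soft3}
\end{align}
Put $\lambda(s)=c_2(\bar s,z)$ and $\mu(s,t)=c_2(\bar s,\bar t)$, where $t$ is a further indeterminate. Computing $\pa_s\pa_t\,c_3(\bar s,\bar t,z)$ from (\ref{soft1}) and from (\ref{soft2}), we obtain
\begin{equation}
 \pa_s\pa_t\Big(\mu(s,t)\big(\lambda(t)-\lambda(s)\big)\Big)=\lambda'(s)\,\lambda'(t) \, . \label{two}
\end{equation}

\begin{proposition}\label{prop:c2}
After a reversal, if necessary, $c_2$ agrees modulo $W_2$ with the second term of a normal form.
\end{proposition}
\Proof First let $g=0$, so that $c_2$ is a polynomial. For $t=s$, equation (\ref{two}) becomes
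\[
 (\mu_s-\mu_t)(s,s)\,\lambda'(s)=\lambda'(s)^2 \, ,
\]
where $\mu_s,\mu_t$ are the partial derivatives in the first and second argument. If $\lambda'\neq0$, then $\lambda'(s)=(\mu_s-\mu_t)(s,s)$ is independent of $z$. Taking $z=\bar s$ shows that it also equals $\mu_s(s,s)$. Hence $\mu_s(s,s)\neq0$ and $\mu_t(s,s)=0$.

The same argument applies to the reversed series. So at most one of $c_2(\bar s,z)$ and $c_2(z,\bar s)$ depends on $s$, and we may assume that the second does not. With $h'=\lambda'$ we then have $c_2-h(q_1)\in W_2$. This is type (L).

Now let $g\neq0$. In (\ref{soft1})--(\ref{soft3}) we take the residue at the pole of $c_2(z,z')$, where $z=(p,q)$ and $z'=(q,r)$. By (\ref{res23}) and (\ref{res12}), the first and third relations yield
\[
 c_2(\bar s,(p,r))\doteq c_2(\bar s,(p,q)) \, , \qquad c_2((p,r),\bar s)\doteq c_2((q,r),\bar s) \, .
\]
Consequently $c_2(\bar s,(p,q))\doteq\mu(s,p)$ and $c_2((p,q),\bar s)\doteq\mu(q,s)$. Since $\mu(s,p)-g(s)/(s-p)$ is a polynomial, it follows that
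\begin{equation}
 c_2-\mu(q_1,p_2)\in W_2 \, . \label{c2mu}
\end{equation}
The left hand side of (\ref{soft2}) is regular at that pole, so $\mu(q,s)+\mu(s,q)\doteq0$. Being symmetric, this sum is a constant.

Write $\mu(s,p)=g(s)/(s-p)+\sum_{j\geq0}\chi_j(s)\,p^j$ with polynomials $\chi_j$. We use (\ref{two}) for $z=\bar p$, so that $\lambda(s)=\mu(s,p)$, and expand it at $p=\infty$. Suppose that some $\chi_m$ with $m\geq1$ is not constant, and take $m$ maximal. Then the right hand side has degree $2m$ in $p$, and the left hand side has degree at most $m$. This is impossible. Thus $\mu(s,p)=g(s)/(s-p)+\chi(s)+l(p)$, with $\chi=\chi_0$ and a polynomial $l$.

The constancy of $\mu(s,p)+\mu(p,s)$ now requires that $(g(s)-g(p))/(s-p)$ have no monomial containing both variables. So $\deg g\leq2$. If $\kappa$ is the coefficient of $\zeta^2$ in $g(\zeta)$, it also requires
\begin{equation}
 \mu(s,p)=\frac{g(s)}{s-p}+\chi(s)-\chi(p)-\kappa p+\mathrm{const} \, . \label{mu}
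\end{equation}
The coefficient of $p^0$ in (\ref{two}) reads
\[
 \pa_s\pa_t\Big(\mu(s,t)\big(\chi(t)-\chi(s)\big)\Big)=\chi'(s)\,\chi'(t) \, .
\]
If $\chi$ has degree $n\geq2$ and leading coefficient $\nu$, the coefficient of $(st)^{n-1}$ gives $2n^2\nu^2=n^2\nu^2$, a contradiction. Hence $\chi(s)=\nu s+\mathrm{const}$, and the equation becomes $\nu(2\nu+\kappa)=\nu^2$. So $\nu=-\kappa$ or $\nu=0$.

Choose a factorization $g=de$ into polynomials of degree at most one. The corresponding kernel is $K(s,p)=g(s)/(s-p)-\kappa s+\mathrm{const}$. By (\ref{mu}), up to a constant, $\mu(s,p)$ equals $K(s,p)$ if $\nu=-\kappa$, and $K(s,p)+\kappa(s-p)$ if $\nu=0$. Since $p_2-q_2\in W_2$, (\ref{c2mu}) and lemma~\ref{lem:members} show that these are the types (C) and (G).
\eop

\section{The classification}
\label{sec:class}

\begin{theorem}\label{thm:main}
Let $F\in\D_{\geq2}$, and let $c$ be the soliton series of $\Lambda\phi=F(\phi)$. The following conditions are equivalent.
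\begin{itemize}
\item[(i)] There is a compatible equation $\Lambda'\phi=G(\phi)$ with $G\in\D_{\geq2}$.
\item[(ii)] For some $m\neq n$ there is a compatible Moyal deformation equation, that is, $\Theta^fc=fc+G[c]$ for some $f\in S$ and $G\in\D_{\geq2}$.
\item[(iii)] $c$ is nonresonant.
\item[(iv)] $c=b+H[b]$, where $H\in\D_{\geq2}$ and $b$ is a normal form or the reverse of one.
\item[(v)] The complete extended hierarchy exists. That is, one of the algebras $\Q$, $\Q^{\rm rev}$ has the following property: for each of its elements $\alpha$, and each $f\in S$ with $f_1=\alpha_1$, there is $G\in\D_{\geq2}$ with $\alpha c=fc+G[c]$.
\end{itemize}
Every normal form occurs. The equivalence classes under substitutions are parametrized by $h$ modulo constants in type (L), by $g\neq0$ with $\deg g\leq2$ in type (C), and by $g$ with $\deg g=2$ in type (G). The reversed classes are different from these, except for the linear class $h=0$.
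\end{theorem}
\Proof By proposition~\ref{prop:nonres}, each of (i) and (ii) implies (iii).

Assume (iii). By proposition~\ref{prop:c2}, after a reversal if necessary, there is a normal form $b$ with $c_2-b_2\in W_2$. It lies in a space $\cS^{u,u}$ by lemma~\ref{lem:members}. We construct $H$ degree by degree. Its quadratic part is chosen with symbol $c_2-b_2$.

Let $N\geq3$, and suppose that $\hat c=b+H[b]\in\cS^{u,u}$ agrees with $c$ in all orders below $N$. The sequence $r=\Lambda\hat c-F[\hat c]$ lies in $\cS^{u,u}$ and vanishes in these orders. Since $F[\hat c]_N=F[c]_N$, proposition~\ref{prop:exist} gives
\[
 r_N=\Lambda_N(\hat c_N-c_N)\in W_N \, .
\]
The irreducible polynomial $\Lambda_N$ divides neither the denominator of $\hat c_N$, by property (a), nor that of $c_N$, by (iii). Hence $\hat c_N-c_N$ is a polynomial. On $z_i=\bar s$, $\Lambda_N$ becomes $\Lambda_{N-1}$, which is nonzero and independent of $s$. Therefore $\hat c_N-c_N\in W_N$. By lemma~\ref{lem:symbols}, we can add a term of degree $N$ to $H$ to obtain agreement in order $N$. This proves (iv).

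If (iv) holds, then $c$ or its reverse lies in a space $\cS^{u,u}$, and (v) follows from proposition~\ref{prop:exist}.

Assume (v). The choice $\alpha=\Lambda'$, $f=0$ gives (i). For $\alpha=\frac12(T_{mn}-T_{nm})$ we have $\alpha_1\in W_1$, so $\alpha_1=f_1$ for some $f\in S$, and (\ref{gen}) shows that $\alpha=\Theta^f$. The reverse of $-\alpha$ is $\Theta^{-f}$. Thus (ii) holds for either algebra.

Each normal form solves an equation (\ref{eq}), by proposition~\ref{prop:exist}, and is nonresonant. A substitution does not change $c_2$ modulo $W_2$. Conversely, the construction of $H$ above shows that two normal forms with the same second term modulo $W_2$ are equivalent. Two factorizations of the same $g$ give kernels that differ by a constant, and so define the same class.

It remains to separate the listed classes. The residues $\rho^\pm$ determine $g$ and, for $g\neq0$, whether the series is reversed. Types (C) and (G) are distinct because $q_1-q_2\notin W_2$. Finally, $h(q_1)-\tilde h(q_1)$ lies in $W_2$ only if $h-\tilde h$ is constant, and $h(q_1)-\tilde h(q_2)$ only if both polynomials are constant.
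\eop

\Remark The flows in (v) commute. To see this, let $c\in\cS^{u,u}$. By the end of section~\ref{sec:normal}, the map $G\mapsto G[c]$ identifies $\D$, modulo the consequences of the hierarchy, with the sequences in $\cS^{u,u}$ that vanish in order zero. There the $T_{m_1\ldots m_r}$ act by termwise multiplication, so they commute. By (\ref{gen}) they also obey
\[
 T_{m_1\ldots m_r}(a\ast a')=\sum_{j=0}^r(T_{m_1\ldots m_j}a)\ast(T_{m_{j+1}\ldots m_r}a') \, ,
\]
where the empty word acts as the identity. Thus the commuting generalized derivations, constructed for ncKP in theorem~6.1 of \cite{DMH05}, exist for every equation in the classification.
\eop

\section{Back to the algebra $\A(P)$}
\label{sec:AP}

\subsection{The product rule}
We recall from sections~3--5 of \cite{DMH05} that $\A(P)$ carries a commutative product $\circ$, products $\prec$ and $\succ$, and the product $\alpha\htimes\beta=-\alpha\prec P\succ\beta$. The maps denoted there by $\Sigma_N\Psi$ send $\alpha\in\A(P)$ to a sequence of polynomials $\alpha_N$ with $\alpha_0=0$. They turn $\circ$ into the termwise product and $P_{m_1\ldots m_r}$ into $T_{m_1\ldots m_r}$. Collecting the partial sums in their definition, we have
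\begin{align}
 (\alpha\htimes\beta)_N&=\sum_{k=1}^{N-1}\alpha_k(z_1,\ldots,z_k)\,(q_k-p_{k+1})\,\beta_{N-k}(z_{k+1},\ldots,z_N) \, , \nonumber\\
 (\alpha\prec P)_N&=-q_N\,\alpha_N-\sum_{k=1}^{N-1}\alpha_k(z_1,\ldots,z_k)\,(q_k-p_{k+1}) \, , \label{ops}\\
 (P\succ\beta)_N&=p_1\,\beta_N-\sum_{k=1}^{N-1}(q_k-p_{k+1})\,\beta_{N-k}(z_{k+1},\ldots,z_N) \, . \nonumber
\end{align}

Let $\phi=\gamma$ be of type (C), and define $\Phi(\alpha)=\alpha\gamma$. Then $\Phi(P_n)=\phi_{t_n}$ and $\Phi(P_n\circ\alpha)=\pa_n\Phi(\alpha)$, and correspondingly for the additional flows.

\begin{theorem}\label{thm:product}
With $w=1+(d_1e_0-d_0e_1)\,\phi+d_1e_1\,\phi_x$, all $\alpha,\beta\in\A(P)$ satisfy
\begin{equation}
 \Phi(\alpha\htimes\beta)=\Phi(d_0\,\alpha-d_1\,\alpha\prec P)\ast w^{-1}\ast\Phi(e_0\,\beta+e_1\,P\succ\beta) \, . \label{rule}
\end{equation}
\end{theorem}
\Proof For $1\leq k<N$, (\ref{gamma}) gives
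\begin{equation}
 (q_k-p_{k+1})\,\gamma_N=(\sd\gamma)_k(z_1,\ldots,z_k)\,(\se\gamma)_{N-k}(z_{k+1},\ldots,z_N) \, . \label{split}
\end{equation}
Multiplying (\ref{ops}) by $\gamma_N$ and using (\ref{AB}), we therefore find
\begin{align*}
 \Phi(\alpha\htimes\beta)&=\sd\Phi(\alpha)\ast\se\Phi(\beta) \, , \\
 \Phi(d_0\,\alpha-d_1\,\alpha\prec P)&=\sd\Phi(\alpha)\ast B \, , \\
 \Phi(e_0\,\beta+e_1\,P\succ\beta)&=A\ast\se\Phi(\beta) \, .
\end{align*}
It remains to show that $w=A\ast B$. From $T_1=p_1-q_N-\sum_{k<N}(q_k-p_{k+1})$ and (\ref{split}) we get $(\phi_x)_N=(p_1-q_N)\gamma_N-(\sd\gamma\ast\se\gamma)_N$. Hence, for $N\geq1$,
\begin{align*}
 (A\ast B)_N&=\big(d_1e(p_1)-e_1d(q_N)\big)\gamma_N-d_1e_1(\sd\gamma\ast\se\gamma)_N \\
 &=(d_1e_0-d_0e_1)\,\gamma_N+d_1e_1\,(\phi_x)_N \, .
\end{align*}
\eop

For $d=e=1$, (\ref{rule}) is the homomorphism property in theorem~6.2 of \cite{DMH05}.

\subsection{Explicit equations}
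In $\A(P)$ we have $2\,P\prec P=P\circ P-P_2$ and $2\,P\succ P=P\circ P+P_2$, and
\begin{align}
 P\succ P\prec P&=\tfrac13(P^{\circ3}-P_3)+P\htimes P \, , \label{id1}\\
 \tfrac12(P_{1,2}-P_{2,1})&=\tfrac16(P_3-P^{\circ3})-P\htimes P \, , \label{id2}\\
 4\,P\circ P_3-P^{\circ4}-3\,P_2\circ P_2&=12\,(P\succ P)\htimes P+12\,P\htimes(P\prec P) \, . \label{id3}
\end{align}
The first two follow from $P^{\circ3}=6P_{1,1,1}+3P_{1,2}+3P_{2,1}+P_3$, $P\htimes P=-P_{1,1,1}-P_{1,2}$ and $P\succ P\prec P=P_{1,1,1}+P_{2,1}$. The third is the KP identity in section~4.1 of \cite{DMH05}, rewritten using that $\circ$-multiplication by $P$ is a derivation of $\htimes$. Let
\[
 X=d_0\,\phi_x+\tfrac12d_1(\phi_y-\phi_{xx}) \, , \qquad Y=e_0\,\phi_x+\tfrac12e_1(\phi_y+\phi_{xx}) \, .
\]
Theorem~\ref{thm:product} gives $\Phi(P\htimes P)=X\ast w^{-1}\ast Y$, and by (\ref{id1})
\[
 M:=\Phi(P\succ P\prec P)=\tfrac13(\phi_{xxx}-\phi_{t_3})+X\ast w^{-1}\ast Y \, .
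\]
Applying $\Phi$ to (\ref{id3}) and (\ref{id2}), we obtain the first equation of type (C) and its first deformation equation:
\begin{align}
 4\phi_{xt_3}-\phi_{xxxx}-3\phi_{yy}&=6\big(d_0(\phi_{xx}+\phi_y)-2d_1M\big)\ast w^{-1}\ast Y \nonumber\\
 &\quad+6\,X\ast w^{-1}\ast\big(e_0(\phi_{xx}-\phi_y)+2e_1M\big) \, , \label{master}\\
 \phi_{\theta_{1,2}}&=\tfrac16(\phi_{t_3}-\phi_{xxx})-X\ast w^{-1}\ast Y \, . \label{mastertheta}
\end{align}

For $d=e=1$ these are (\ref{ncKP}) and (\ref{xncKP}).

For $d=\zeta$ and $e=1$ we have $w=1+\phi$. If the product is commutative, (\ref{master}) becomes the potential modified KP equation for $v=\ln w$,
\[
 4v_{xt_3}-v_{xxxx}-3v_{yy}+6v_x^2v_{xx}-6v_yv_{xx}=0 \, .
\]

For $d=e=\zeta$ we put $Z=x+\phi$. Then $w=Z_x$, and (\ref{master}) reads
\[
 4Z_{xt_3}-Z_{xxxx}-3Z_{yy}=12\big(X\ast Z_x^{-1}\ast M-M\ast Z_x^{-1}\ast Y\big) \, .
\]
In the commutative case this is the Schwarzian KP equation
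\[
 \Big(4\frac{Z_{t_3}}{Z_x}-\frac{Z_{xxx}}{Z_x}+\frac32\,\frac{Z_{xx}^2-Z_y^2}{Z_x^2}\Big)_x=3\Big(\frac{Z_y}{Z_x}\Big)_y \, .
\]

\Remark In type (L) we have $\gamma=(1-\hat\psi)^{-1}\ast\psi$, where $\psi=(0,1,0,\ldots)$ and $\hat\psi=(0,h(q_1),0,\ldots)$ both solve the linear hierarchy. This is the Cole--Hopf transformation mentioned in the introduction. In type (G), the conjugation in (\ref{AB}) is trivial for commuting fields, but by theorem~\ref{thm:main} no substitution removes it in the noncommutative setting. Its equations are determined recursively by proposition~\ref{prop:exist}.
\eop

\section{Conclusions}
Among noncommutative equations with the linear part of the KP equation, those with an extension of XncKP type are exactly those with one higher equation. In particular, a single deformation equation such as (\ref{xncKP}) forces the whole hierarchy. Apart from a linearizable family and one gauge transform, the possibilities are parametrized by a polynomial of degree at most two, and the identities of $\A(P)$ apply to all members of this family through (\ref{rule}).

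The results are formal, and we make no claim about convergence. Equations are classified through their soliton series, hence up to terms that vanish on their hierarchy, and substitutions may involve derivatives with respect to higher times. Noncommutativity is essential in lemma~\ref{lem:res}, where waves that are not neighbours produce no pole. The classification therefore does not cover commuting fields, or matrix fields of a fixed size. Those cases, and other dispersion laws, require a separate analysis.

\appendix
\section*{Appendix A: The polynomials $\Lambda_N$}
\addcontentsline{toc}{section}{Appendix A: The polynomials $\Lambda_N$}
We prove lemma~\ref{lem:Lambda}. For $N=1$, put $k=p-q$ and $l=p+q$. Then
\[
 T_1=k \, , \quad T_2=kl \, , \quad T_3=\tfrac14k(3l^2+k^2) \, , \quad T_4=\tfrac12kl(l^2+k^2) \, ,
\]
and substitution gives $\Lambda_1=\Lambda'_1=0$. By (\ref{cancel}) and symmetry in the pairs, $\Lambda_2$ vanishes whenever $p_i=q_j$. It has degree four and contains $p_1^2p_2^2$ with coefficient one, which proves the product formula.

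Let $N\geq3$. Setting all variables except $p_1,p_2,p_3$ to zero turns $\Lambda_N$ into
\[
 \sum_{1\leq i<j\leq3}p_i^2p_j^2+p_1p_2p_3(p_1+p_2+p_3)=(p_1p_2p_3)^2\sum_{1\leq i\leq j\leq3}\frac1{p_ip_j} \, .
\]
The last sum is a quadratic form of rank three in the $1/p_i$, so it is irreducible as a Laurent polynomial. The left hand side is not divisible by any $p_i$, and is thus an irreducible quartic. A nontrivial factorization of the homogeneous quartic $\Lambda_N$ would specialize to one of this polynomial. Hence $\Lambda_N$ is irreducible.

Finally, take $p_1=p_2=1$, $p_3=-1$, $q_1=\sqrt2$, and all other variables zero. Then
\[
 (T_1,T_2,T_3,T_4)=(1-\sqrt2,\ 1,\ 1-2\sqrt2,\ -1) \, ,
\]
so that $\Lambda_N=0$ and $\Lambda'_N=12(1-\sqrt2)\neq0$. Therefore $\Lambda_N$ does not divide $\Lambda'_N$.
\eop

\end{document}
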